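\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cen}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\nor}[2]{\mathrm{N}_{#1}(#2)}
\newcommand{\zen}[1]{\mathrm{Z}(#1)}
\newcommand{\lara}[1]{\langle{#1}\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}

\title[Involutions and the normalizer property]
{Involutions and the normalizer property: from Blackburn groups to
abelian Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

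\begin{abstract}
Let $G$ be a group, finite or not, and let $\U$ be the unit group of
$\ZZ G$. It is shown that $\nor{\U}{G}=\zen{\U}G$ provided that no
element of $G$ interchanges two commuting involutions. This covers the
Blackburn groups, treated by Hertweck and Jespers. It also covers the
finite groups with abelian Sylow $2$-subgroups, which answers a question
of Mazur. The conclusion can fail for a finite group in whose Sylow
$2$-subgroups the involutions merely commute, and for an infinite group
whose torsion elements form a finite group with abelian Sylow subgroups.

The Hertweck--Jespers theorem is also extended over arbitrary
$G$-adapted coefficient rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, and let $\U$ be the group of units of the group ring
$RG$. One says that $G$ has the \emph{normalizer property} over $R$ if
$\nor{\U}{G}=\zen{\U}G$, that is, if every unit normalizing $G$ induces an
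inner automorphism of $G$. When no ring is named, $R=\ZZ$ is meant. We
shall also consider \emph{$G$-adapted} rings, the integral domains of
characteristic zero in which no prime occurring as the order of an element
of $G$ is a unit. Hertweck \cite{He:01a} found a finite group without the
normalizer property, on the way to his counterexample to the isomorphism
problem.

A \emph{Blackburn group} is a group whose non-normal finite subgroups exist
and have nontrivial intersection \cite{Bl:66}. The normalizer property was
verified for the finite ones by Li, Parmenter and Sehgal \cite{LPS:99}, and
for all of them, over every adapted ring, by Hertweck and Jespers
\cite[Theorem~3.3]{HJ:09}. Other results impose conditions on a Sylow
$2$-subgroup of a finite group. It suffices that this subgroup be normal
\cite{JM:87}, or cyclic, dihedral or generalized quaternion \cite{He:02};
the semidihedral and wreathed cases are the subject of recent preprints of
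Aragona \cite{Ar:25,Ar:26}. Whether it suffices that it be \emph{abelian}
is a question attributed to Mazur (cf.\ \cite{Ma:99}), which is singled out
as open in \cite{He:01c}. Special cases are known, notably that of
metabelian groups, due to Marciniak and Roggenkamp \cite{MR:01}. We know of
no earlier solution in general.

In a Blackburn group every involution is central: a non-normal subgroup of
order $2$ would have to equal the intersection of the non-normal finite
subgroups, which is normal. Our main result (Theorem~\ref{main}) shows that
over $\ZZ$, much less than this single feature is needed. \emph{A group has
the normalizer property if none of its elements interchanges two commuting
involutions.} Moreover, only involutions lying in finite normal subgroups
have to be examined. For a finite group, the hypothesis says that the
involutions of a Sylow $2$-subgroup lie in the center of that subgroup. In
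particular, \emph{finite groups with abelian Sylow $2$-subgroups have the
normalizer property.}

This cannot be proved by a method which works over all adapted rings, since
there is a finite group with abelian Sylow subgroups for which the property
fails over the ring of all algebraic integers \cite{He:01c}. The additional
input is the anti-automorphism $*$ of $\ZZ G$ which inverts the group
elements. Its use in this context goes back to Krempa (see \cite{JM:87}).
We arrange that the normalizing unit is fixed by $*$, and deduce that two
cosets in a certain finite group contain equally many solutions of $t^2=1$,
even after passing to centralizers of $2$-subgroups.

In Section~\ref{S2}, we determine what such equalities imply. The one deep
tool, apart from the odd order theorem, is Goldschmidt's theorem on strongly
closed abelian subgroups. The main theorem is proved in Section~\ref{S3}.

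In Section~\ref{S4}, we return to adapted rings and prove a theorem which
contains \cite[Theorem~3.3]{HJ:09} in its full generality.

Finally, in Section~\ref{S5}, we show that the two obvious weakenings of our
hypothesis are insufficient. For finite groups, ``central'' cannot be
replaced by ``commuting''. For infinite groups, the answer to Mazur's
question is negative.

Throughout, $g^u=u^{-1}gu$ and $[g,u]=g^{-1}g^u$. We write $\OO(X)$ for the
largest normal subgroup of odd order of a finite group $X$.

\section{On counting involutions}\label{S2}

All groups in this section are finite. We begin with a well known fact,
the easy half of a theorem of Conlon.

\begin{lemma}\label{fix}
Let $k$ be a field of characteristic $q>0$, and let $D$ be a group having a
normal $q$-subgroup $Q$ with $D/Q$ cyclic. If $\Omega$ and $\Omega'$ are
finite $D$-sets with $k\Omega\cong k\Omega'$ as $kD$-modules, then $D$ has
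the same number of fixed points on both.
\end{lemma}

\begin{proof}
Enlarging $Q$, we can assume that $D/Q$ is a $q'$-group. The Brauer quotient
$(k\Omega)^Q/\sum_{Q_1<Q}\mathrm{Tr}_{Q_1}^{Q}\bigl((k\Omega)^{Q_1}\bigr)$
is the permutation module of $D/Q$ on the fixed point set $\Omega^Q$. Its
Brauer character takes the value $\abs{\Omega^D}$ at a generator of $D/Q$.
\end{proof}

We shall use the following form of Goldschmidt's theorem
\cite[Theorem~A]{Go:74}. Suppose that $\OO(X)=1$, and that $X$ is generated
by the conjugates of an abelian subgroup which is strongly closed in a Sylow
$2$-subgroup. Then $\zen{X}$ is a $2$-group, and $X/\zen{X}$ is a (possibly
empty) direct product of simple groups from the list
\[
\mathrm{L}_2(2^n),\quad \mathrm{Sz}(2^n),\quad \mathrm{U}_3(2^n),\quad
\mathrm{L}_2(q)\ \ (q\equiv\pm3 \bmod 8),\quad \mathrm{J}_1,\quad
\text{groups of Ree type}.
\]
All we need about these groups is one standard property:
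\begin{itemize}
\item[($\dagger$)] The involutions of a Sylow $2$-subgroup form, together
with $1$, an elementary abelian group of order at least $4$, and some
element of the Sylow normalizer permutes them in a single cycle.
\end{itemize}
In particular, each of these groups has just one class of involutions.

\begin{proposition}\label{count}
Let $X$ be a group such that the involutions of a Sylow $2$-subgroup $P$ lie
in $\zen{P}$, and let $f\colon X\to\{\pm1\}$ be a homomorphism. Suppose that
\begin{equation}\label{sum}
\sum_{t\in\cen{X}{Y},\ t^2=1} f(t)=0
\end{equation}
for every elementary abelian $2$-subgroup $Y$ of $X$, including $Y=1$. Then
$\zen{X}$ contains an involution $z$ with $f(z)=-1$.
\end{proposition}

\begin{proof}
Let $X$ be a counterexample of minimal order. Set $E=\{e\in P: e^2=1\}$, a
subgroup of $\zen{P}$. Every involution of $X$ is conjugate to an element of
$E$, and $\nor{X}{E}$ induces a group of odd order on $E$. By \eqref{sum},
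$f$ is nontrivial on $E$. The hypotheses are inherited by the centralizer of
any subgroup of $E$, and by the subgroup $K$ generated by all involutions.

Suppose that $K\neq X$. Then $\zen{K}$ contains an involution $e$ with
$f(e)=-1$. As $e\in E$, the class of $e$ in $X$ has odd length. It lies in
$\zen{K}$, and the product of its members is a central involution of $X$ on
which $f$ is $-1$. So $K=X$.

\smallskip
\emph{The action on $E$.} Set $H=\OO(X)$. Goldschmidt's theorem applies to
$X/H$. It gives an epimorphism $\pi\colon X\to L_1\times\dots\times L_r$,
with $r\geq0$ and each $L_j$ satisfying ($\dagger$), whose kernel is the
preimage of the $2$-group $\zen{X/H}$. Let $E_j$ be the group generated by
the involutions of $P\pi\cap L_j$. By ($\dagger$) and the Frattini argument,
there is $x_j\in\nor{X}{P}$ such that $x_j\pi$ lies in $L_j$ and permutes
the involutions of $E_j$ in a single cycle. The projection of $E\pi$ to
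$L_j$ lies in $E_j$, and it is nontrivial because $K=X$. Hence
$[E\pi,x_j\pi]=E_j$, and $E\pi=E_1\times\dots\times E_r$.

Set $E_0=E\cap\ker\pi$, $F_j=[E,x_j]$ and $A=\lara{x_1,\dots,x_r}$. The
group $A$ centralizes $E_0$ and induces a group of odd order on $E$. By
coprime action,
\[
E=E_0\times F_1\times\dots\times F_r,\qquad E_0=\cen{E}{A},
\]
where $\pi$ maps $F_j$ isomorphically onto $E_j$, and $x_i$ centralizes
$F_j$ for $i\neq j$.

\smallskip
\emph{The action on $H$.} The group $H$ is solvable, so it has an
$E$-invariant normal series with elementary abelian factors. For a character
$\chi\colon E\to\{\pm1\}$, let $h_\chi$ be the product of the orders of the
$\chi$-eigenspaces in these factors. Coprime action gives Wielandt's fixed
point formula
\begin{equation}\label{wiel}
\abs{\cen{H}{Y}}=\prod_{\chi:\ Y\leq\ker\chi}h_\chi\qquad(Y\leq E).
\end{equation}
In particular, $h_\chi=\abs{\cen{H}{\ker\chi}:\cen{H}{E}}$ for $\chi\neq1$.
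Thus $A$ permutes the set $\Sc=\{\chi\neq1: h_\chi>1\}$ and preserves the
numbers $h_\chi$.

We claim that $f|_E$ is a product of members of $\Sc$. If not, there is
$e\in E$ with $f(e)=-1$ and $\chi(e)=1$ for all $\chi\in\Sc$. Then $e$
centralizes $H$, by \eqref{wiel}. The product $z$ of the $A$-conjugates of
$e$ lies in $E_0$, centralizes $H$ and satisfies $f(z)=-1$. So
$H\times\lara{z}$ is normal in $X$ and $z$ is central, a contradiction.

Write $f|_E=\chi_1\cdots\chi_k$ with $\chi_i\in\Sc$ and $k$ minimal. Then
the $\chi_i$ are independent, and they are the only members of $\Sc$ in
$\lara{\chi_1,\dots,\chi_k}$, for any other member would shorten the
product. Set $Y=\bigcap_i\ker\chi_i$.

Suppose that $Y$ is not central in $X$. By minimality, $\cen{X}{Y}$ has a
central involution $e$ with $f(e)=-1$, and $e\in E$ since
$P\leq\cen{X}{Y}$. As $e$ centralizes $\cen{H}{\ker\chi_i}$ and
$h_{\chi_i}>1$, formula \eqref{wiel} shows that $\chi_i(e)=1$. This holds
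for all $i$, so $f(e)=1$, which is absurd. Hence $Y\leq\zen{X}$. In
particular $Y\leq E_0$, and all members of $\Sc$ are trivial on $Y$. It
follows that $\Sc=\{\chi_1,\dots,\chi_k\}$.

Consequently $A$ permutes the basis $e_1,\dots,e_k$ of $E/Y$ dual to
$\chi_1,\dots,\chi_k$. Fix $j$ and write $\abs{E_j}=2^n$, so $n\geq 2$. Then
$x_j$ acts on $E/Y$ with order $2^n-1$, and $[E/Y,x_j]\cong F_j$ is an
irreducible $\lara{x_j}$-module of dimension $n$. A cycle of length $m$ on
the basis contributes a direct summand of dimension $m-1$ to $[E/Y,x_j]$.
So $x_j$ has exactly one nontrivial cycle, whose length is both $n+1$ and
$2^n-1$. Therefore $n=2$, and $x_j$ acts as a $3$-cycle on the basis. Let
$\Delta_j\subseteq\{1,\dots,k\}$ be its support. For $i\neq j$, the element
$x_i$ centralizes $F_j$, so it fixes each two-element subset of $\Delta_j$,
and hence each point. Thus the triples $\Delta_j$ are pairwise disjoint. Let
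$\Delta_0$ be the set of the remaining indices. Write $h_i=h_{\chi_i}$, and
let $d_j$ be the common value of the $h_i$ with $i\in\Delta_j$.

\smallskip
\emph{The count.} Let $e\in E$, with $eY=\prod_i e_i^{a_i}$ and
$a_i\in\{0,1\}$. By \eqref{wiel},
\[
f(e)\,\abs{H:\cen{H}{e}}=\prod_i(-h_i)^{a_i}.
\]
Let $J(e)$ be the set of those $j$ for which $e\pi$ has a nontrivial
component in $L_j$. Equivalently, $x_j$ moves $e$, that is, the $a_i$ are
not constant on $\Delta_j$. The class of $eH$ in $X/H$ maps onto the class
of $e\pi$, with fibers whose common size is the order of a subgroup of
$\zen{X/H}$. Since the former class has odd length, this map is bijective.
So if $L_j$ has $n_j$ involutions, then
\[
\abs{e^X}=\abs{H:\cen{H}{e}}\prod_{j\in J(e)}n_j
\qquad\text{and}\qquad \abs{e^X\cap E}=3^{\abs{J(e)}}.
\]
(For the second equation, the bijection gives the upper bound, and the
$A$-orbit of $e$ attains it.) We obtain
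\begin{align*}
\sum_{t\in X,\ t^2=1}f(t)
&=\sum_{e\in E}f(e)\,\frac{\abs{e^X}}{\abs{e^X\cap E}}\\
&=\abs{Y}\prod_{i\in\Delta_0}(1-h_i)\
\prod_{j=1}^{r}\bigl(1-n_jd_j+n_jd_j^2-d_j^3\bigr).
\end{align*}
Each factor in parentheses is congruent to $1$ modulo an integer $h_i>1$ or
$d_j>1$. So the sum is not zero, contrary to \eqref{sum} for the trivial
subgroup.
\end{proof}

\section{Groups without interchanged involutions have the normalizer
property}\label{S3}

From now on, $G$ is an arbitrary group, and $T$ is the union of its finite
normal subgroups. Let $R$ be $G$-adapted and $u\in\nor{\U}{G}$. By
\cite[Theorem~1.4]{JJMR:02}, in the form used in \cite[\S3]{HJ:09}, there
are $g\in G$ and a finite normal subgroup $N$ of $G$ with $ug^{-1}\in RN$.
So we can, and always will, assume that $u\in RN$. Then $u^{-1}\in RN$, the
unit $u$ centralizes $\cen{G}{N}$, and $[g,u]\in N$ for all $g\in G$.

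Given a prime $p$, we let $P$ denote a subgroup containing $\cen{G}{N}$ such
that $P/\cen{G}{N}$ is a Sylow $p$-subgroup of the finite group
$G/\cen{G}{N}$. Then $P\cap N=S\times\OO_{p'}(\zen{N})$ for a Sylow
$p$-subgroup $S$ of $N$. Note that $P$ normalizes $S$, and that a
$p$-element of $N$ which centralizes $S$ lies in $\zen{S}$.

The next lemma is an extension of the Ward--Coleman Lemma (cf.\
\cite{Co:64}).

\begin{lemma}\label{local}
Let $q$ be a prime which is not invertible in $R$. Let $D$ be a subgroup of
$G$ whose image in $G/\cen{G}{N}$ has a normal $q$-subgroup with cyclic
quotient. Then there is $n\in N$ with $g^u=g^n$ for all $g\in D$.
\end{lemma}

\begin{proof}
The group $D/\cen{D}{N}$ acts on the set $N$ in two ways, by
$n\mapsto g^{-1}ng$ and by $n\mapsto g^{-1}ng^u$. Right multiplication by
$u$ is an isomorphism between the two permutation modules over $R$. Reduce
it modulo a maximal ideal containing $q$. The first action fixes $1$, so by
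Lemma~\ref{fix} the second has a fixed point $n$.
\end{proof}

We also record a standard cohomological argument.

\begin{lemma}\label{coh}
Let $A\leq N$ be an abelian normal subgroup of $G$. Suppose that $[g,u]$ is
a $p$-element of $A$ for all $g\in G$, and that $u$ acts on $P$ like an
element of $A$. Then $u$ induces an inner automorphism of $G$.
\end{lemma}

\begin{proof}
The map $g\mapsto[g,u]$ defines a class of $p$-power order in
$\mathrm{H}^1(G/\cen{G}{N},A)$. Its restriction to a Sylow $p$-subgroup
vanishes, so the class vanishes. Thus $u$ acts on $G$ like an element of
$A$.
\end{proof}

For the rest of this section, $R=\ZZ$ and $p=2$.

\begin{lemma}\label{sym}
After multiplying $u$ by a suitable element of $\pm N$, we have $[P,u]=1$
and $u^*=u$, and $u^2$ is central in $\ZZ G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, we can assume that $u$ has augmentation $1$ and
centralizes $P$. Applying $*$ to $(g^{-1})^u=u^{-1}g^{-1}u$ shows that $u$
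and $(u^*)^{-1}$ induce the same automorphism of $G$. So $uu^*$ is central,
and $u$ commutes with $u^*$. Hence $a=u^*u^{-1}$ satisfies $aa^*=1$.
Comparing coefficients of $1$, and augmentations, gives $a\in N$. Note that
$a$ commutes with $u$ and centralizes $P$.

If $s\in\cen{N}{P}$ commutes with $u$, then $(su)^*=as^{-2}\cdot su$. So it
remains to find such an $s$ with $s^2=a$. The part of odd order of $a$ has a
square root in $\lara{a}$, so we can assume that $a$ is a $2$-element. Then
$a\in S\leq P$.

Write $u=\sum_{n\in N}u_nn$. The group $P$ acts on $N$ through a $2$-group
and preserves the coefficients, so $\sum_{n\in\cen{N}{P}}u_n$ is odd. The
map $n\mapsto n^{-1}a^{-1}$ is a permutation of $\cen{N}{P}$ whose square is
the identity, and it preserves the coefficients because $u^*=au$. Hence it
has a fixed point $n$. Then $s=n^{-1}$ satisfies $s^2=a$. Being a
$2$-element of $\cen{N}{P}$, it lies in $S$, and so it commutes with $u$.
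\end{proof}

\begin{theorem}\label{main}
Suppose that no element of $G$ interchanges, by conjugation, two distinct
commuting involutions of $T\setminus\zen{T}$. Then $G$ has the normalizer
property over $\ZZ$.
\end{theorem}

\begin{proof}
Let $u$, $N$, $P$ and $S$ be as above, with $u$ as in Lemma~\ref{sym}.

We first show that $P$ centralizes every involution of $S$ outside
$\zen{N}$. Two non-commuting involutions of $S$ would generate a group
containing a dihedral group of order $8$, in which two commuting non-central
involutions are interchanged. So the involutions of $S$ commute. Let
$t\in S\setminus\zen{N}$ be an involution. If $P$ does not centralize $t$,
then there is $g\in P$ with $t^g\neq t$ and $t^{g^2}=t$, because
$P/\cen{G}{N}$ is a $2$-group. This $g$ interchanges the commuting
involutions $t$ and $t^g$, contrary to the hypothesis. In particular, all
involutions of $S$ lie in $\zen{S}$.

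Since $u^2$ is central, we can form $X=N\rtimes\lara{\sigma}$, where
$\sigma$ has order $2$ and acts on $N$ like $u$. Let $f\colon X\to\{\pm1\}$
be the homomorphism with kernel $N$. As $u$ centralizes $S$, the group
$S\times\lara{\sigma}$ is a Sylow $2$-subgroup of $X$, and its involutions
lie in its center. In $\ZZ X$, the element $\sigma$ commutes with $u$. So
$c=u\sigma$ is a central unit of $\ZZ X$ with $c^*=c$.

Let $Y$ be an elementary abelian $2$-subgroup of $X$. The $2$-group
$Y\times\lara{*}$ acts on the sets $N$ and $N\sigma$, with $Y$ acting by
conjugation and $*$ by inversion. Multiplication by $c$ is an isomorphism
$\ZZ N\to(\ZZ N)\sigma$ of the two permutation modules. By Lemma~\ref{fix},
applied over $\FF_2$, the two sets contain equally many fixed points. These
are the elements $t$ of $\cen{X}{Y}$ with $t^2=1$, so \eqref{sum} holds.

By Proposition~\ref{count}, $X$ has a central involution outside $N$. It has
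the form $t\sigma$ with $t\in S$ and $t^2=1$, and then $u$ acts on $N$ like
$t$. Set $v=u$ if $t\in\zen{N}$, and $v=ut$ otherwise. In either case $v$
centralizes both $N$ and $P$, and $v^2=u^2$ is central. Hence
$[g,v]\in\zen{N}$ and $[g,v]^2=[g,v^2]=1$ for all $g\in G$. By
Lemma~\ref{coh}, $v$ induces an inner automorphism of $G$, and so does $u$.
\end{proof}

\begin{corollary}\label{cor}
The following groups have the normalizer property over $\ZZ$:
\begin{enumerate}
\item[(a)] periodic groups in which every finite $2$-subgroup centralizes
its own involutions, in particular finite groups with abelian Sylow
$2$-subgroups;
\item[(b)] groups in which every finite normal subgroup centralizes its own
involutions, in particular groups whose finite normal subgroups are all
Dedekind or Blackburn groups;
\item[(c)] groups in which no finite normal subgroup contains a Klein
four-group.
\end{enumerate}
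\end{corollary}

\begin{proof}
If an element of finite order interchanges two commuting involutions, then
so does its $2$-part, and the three elements generate a finite $2$-group.
This gives (a). Any two elements of $T$ lie in a common finite normal
subgroup. So in case (b) all involutions of $T$ lie in $\zen{T}$, and in
case (c) no two distinct involutions of $T$ commute.
\end{proof}

\section{On adapted coefficient rings}\label{S4}

As noted in the introduction, Theorem~\ref{main} is false for general
$G$-adapted rings. Here Lemma~\ref{local} yields the following result. The
use of cyclic subgroups at the end of the proof is modeled on
\cite{Bl:66} and \cite[Claim~3.2]{HJ:09}.

\begin{theorem}\label{adapted}
Let $R$ be a $G$-adapted ring, and suppose that
\begin{enumerate}
\item[(i)] every finite normal subgroup of $G$ is solvable and has the
normalizer property over $R$;
\item[(ii)] for each prime $p$, if $x,y\in T$ are commuting $p$-elements
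with $\lara{x}\cap\lara{y}=1$, then $\lara{x}$ or $\lara{y}$ is normal in
$G$.
\end{enumerate}
Then $G$ has the normalizer property over $R$.
\end{theorem}

\begin{proof}
We keep the notation from the beginning of Section~\ref{S3}. By (i), we can
assume that $u\in\zen{RN}$. Then $[g,u]\in\zen{N}$ and $[g,u^i]=[g,u]^i$ for
all $g\in G$ and $i\in\ZZ$. Passing to powers of $u$, we can assume that all
$[g,u]$ are $p$-elements, for some prime $p$ dividing $\abs{N}$. By
Lemma~\ref{local}, $u$ acts on $P$ like some $b\in N$. Since the elements
$[g,b]$, $g\in P$, are central $p$-elements of $N$, we can replace $b$ by
its $p$-part. Then $b\in\zen{S}$, as $u$ centralizes $S$.

If $b\in\OO_p(N)$, then Lemma~\ref{coh} applies with $A=\zen{\OO_p(N)}$. So
let $b\notin\OO_p(N)$. The Fitting subgroup of $N$ contains its centralizer
in $N$, and $b$ centralizes $\OO_p(N)$. Hence $b$ acts nontrivially on
$Q=\OO_q(N)$ for some prime $q\neq p$. We shall show that $u$ centralizes
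each $y\in P$. The theorem then follows from Lemma~\ref{coh}.

Lemma~\ref{local}, applied to $Q\lara{y}$, gives $n\in\cen{N}{Q}$ with
$y^n=y^u=y^b$. The $p$-part $x$ of $bn^{-1}$ centralizes $y$ and acts on $Q$
like $b$. By Sylow's theorem in $PN/\cen{G}{N}$, there is $m\in N$ with
$x,y\in P^m$. Set $b_1=b^m$. Since $u$ commutes with $m$, we have
$y^u=y^{b_1}$. Also $x\in S^m$ and $b_1\in\zen{S^m}$, so $B=\lara{x,b_1}$ is
an abelian $p$-group. The elements $x$ and $b_1$ induce nontrivial
automorphisms of $Q$ of the same order. Normal $p$-subgroups of $G$
centralize $Q$, so neither $\lara{x}$ nor $\lara{b_1}$ is normal in $G$.

We claim that $x$ has maximal order in $B$. Otherwise $b_1$ has, and
$B=\lara{b_1}\times\lara{k}$ for some $k$. By (ii), $\lara{k}$ is normal in
$G$, so it centralizes $Q$. Thus $x=b_1^ik^j$ with $p\nmid i$, and the order
of $x$ is at least that of $b_1$, a contradiction.

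So $B=\lara{x}\times\lara{k}$ for some $k$, and there is $x_0\in\lara{x}$ of
the same order as $k$. Both $\lara{k}$ and $\lara{x_0k}$ meet $\lara{x}$
trivially, so both are normal in $G$. Hence $k^y\in\lara{k}$, and
$x_0k^y=(x_0k)^y=x_0^jk^j$ for some $j$. Comparing components gives
$x_0^j=x_0$, and so $k^y=k^j=k$. Therefore $y$ centralizes $B$, and
$y^u=y^{b_1}=y$.
\end{proof}

\begin{remark}
A Blackburn group satisfies (ii) by definition. Its finite normal subgroups
are Dedekind or Blackburn groups. These are solvable \cite{Bl:66} and have
only inner class-preserving automorphisms (\cite{HL:06}, see also
\cite[\S2]{HJ:09}), so (i) holds as well. Thus Theorem~\ref{adapted}
contains \cite[Theorem~3.3]{HJ:09}. It also applies, for instance, to every
group whose finite normal subgroups have only cyclic Sylow subgroups. For
these (ii) is clear, and (i) follows from \cite[Proposition~2.7]{HJ:09}.
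\end{remark}

\section{Commuting involutions are not enough}\label{S5}

The idea of using a unit of $\ZZ[\sqrt2]$ which is congruent to $1$ modulo a
power of $2$, and to $-1$ modulo an odd prime, is taken from Hertweck's
counterexample \cite{He:01a}. The groups below are different from his.

\begin{theorem}\label{sharp}
The normalizer property over $\ZZ$ fails for
\begin{enumerate}
\item[(a)] some finitely generated group whose elements of finite order form
a finite metabelian group with abelian Sylow subgroups;
\item[(b)] some finite group in which any two involutions of a Sylow
$2$-subgroup commute.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the extraspecial group $2^{1+6}_{+}$. Let $\Omega$ be the
disjoint union of the coset spaces of all subgroups of index at least $8$ in
$\Gamma$. Then $\Gamma$ is faithful on $\Omega$, and all orbit lengths are
divisible by $8$. Any two elements of $\Gamma$ generate a group of order at
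most $8$, and so have a common fixed point. Let $S$ be the free
$\ZZ/8\ZZ$-module on $\Omega$, written multiplicatively. Let
$\deg\colon S\to\ZZ/8\ZZ$ be the homomorphism sending each
$\omega\in\Omega$ to $1$, and let $C$ be its kernel. Every $\Gamma$-fixed
element of $S$ lies in $C$. Fix $\omega_0\in\Omega$ and set $t=\omega_0^4$,
an involution outside $C$. For $\gamma\in\Gamma$, set
$\rho(\gamma)=t^\gamma t\in C$.

\smallskip
\emph{A prime and a unit.} Let $\eta_1=a+b\sqrt2>1$ be an even power of
$1+\sqrt2$ with $\eta_1\equiv1\bmod\abs{S}$, and let $q$ be a prime divisor
of $2a^2-1$. Since $\eta_1^2+\eta_1^{-2}=2(2a^2-1)$, we have
$\eta_1^4\equiv-1\bmod q$. As $2$ is a square modulo $q$, it follows that
$\FF_q^\times$ contains an element $\xi$ of order $8$. The unit
$\eta=\eta_1^{4q^7}$ has norm $1$ and satisfies
\[
\eta\equiv1\bmod\abs{S},\qquad \eta\equiv-1\bmod q^8.
\]

\smallskip
\emph{A unit of $\ZZ S$.} To a complex linear character $\mu$ of $S$, attach
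the sign vector $\varepsilon_\mu=(\mu(\omega)^4)_{\omega\in\Omega}$. Call a
vector in $\{\pm1\}^\Omega$ \emph{special} if, for some $\gamma\in\Gamma$,
it is $+1$ at all fixed points of $\gamma$. Because any two elements of
$\Gamma$ have a common fixed point, the negative of a special vector is not
special, and no vector is $\Gamma$-conjugate to its negative. So there is a
$\Gamma$-invariant function $\theta\colon\{\pm1\}^\Omega\to\{\pm1\}$ with
$\theta(-\varepsilon)=-\theta(\varepsilon)$ which is $1$ on special vectors.

Let $\zeta$ be a primitive eighth root of unity. The set $M$ of those $\mu$
with $\theta(\varepsilon_\mu)=-1$ is invariant under
$\Gamma\times\mathrm{Gal}(\QQ(\zeta)/\QQ)$. If $\mu^\gamma=\mu^k$ with
$k\equiv\pm3\bmod8$, then $\mu(\omega)^4=1$ at the fixed points of $\gamma$,
so $\mu\notin M$. Thus the stabilizer of any $\mu\in M$ fixes $\sqrt2$. We
can therefore choose $w_\mu\in\{\eta,\eta^{-1}\}$ for $\mu\in M$, and
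$w_\mu=1$ for $\mu\notin M$, in a $\Gamma$-invariant and Galois equivariant
way. This defines a $\Gamma$-fixed element $w$ of $\QQ S$ with
$\mu(w)=w_\mu$ for all $\mu$. Since $w_\mu\equiv1\bmod\abs{S}$, Fourier
inversion shows that $w$ and $w^{-1}$ lie in $\ZZ S$.

Set $u_0=tw$. Then $u_0^\gamma=u_0\rho(\gamma)$, and
$\mu(u_0)\equiv\mu(t)\theta(\varepsilon_\mu)\bmod q^8$. Multiplying $\mu$ by
the character $\alpha(s)=\zeta^{\deg s}$ changes the sign of both $\mu(t)$
and $\theta(\varepsilon_\mu)$. Hence $(\mu\alpha)(u_0)\equiv\mu(u_0)$ for
all $\mu$. For $s\notin C$, the number $1-\alpha(s)$ is invertible modulo
$q$. So Fourier inversion gives
\begin{equation}\label{cong}
u_0\in\ZZ C+q^8\ZZ S.
\end{equation}

\smallskip
\emph{A central unit.} Let $H=\FF_q^8$ be the faithful irreducible
$\FF_q\Gamma$-module. Form $N=H\rtimes S$, with $s\in S$ acting as the
scalar $\xi^{\deg s}$. Then $\Gamma$ acts on $N$, and $\zen{N}=C$. The dual
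of $H$ is irreducible, so the stabilizer in $\Gamma$ of a hyperplane $L$ of
$H$ has index at least $8$. Hence there is a $\Gamma$-equivariant map
$L\mapsto\omega_L$ from the set of hyperplanes to $\Omega$. Let $u_L\in\ZZ C$
be the image of $u_0$ under the retraction $S\to C$,
$s\mapsto s\omega_L^{-\deg s}$. It is a unit, and
$u_L^\gamma=u_{L^\gamma}\rho(\gamma)$. By \eqref{cong},
$u_L\equiv u_0\bmod q^8$.

For $V\leq H$, write $e_V=\abs{V}^{-1}\sum_{v\in V}v$. The elements $e_H$
and $e_L-e_H$ are orthogonal central idempotents of $\QQ N$ with sum $1$.
Set
\[
u=u_0e_H+\sum_Lu_L(e_L-e_H)=u_0+\sum_L(u_L-u_0)(e_L-e_H).
\]
The first expression shows that $u$ is central in $\QQ N$ and that
$u^\gamma=u\rho(\gamma)$. The second shows that $u\in\ZZ N$. The same
formulas, with $u_0$ and the $u_L$ inverted, show that $u^{-1}\in\ZZ N$.

\smallskip
\emph{The groups.} Let $F$ be any group with an epimorphism onto $\Gamma$,
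and set $G=N\rtimes F$. The unit $u$ centralizes $N$, and the relation
$u^\gamma=u\rho(\gamma)$ says that $y^u=y^t$ for all $y\in F$. So $u$
normalizes $G$. Suppose that it acts like $ny_0$, with $n\in N$ and
$y_0\in F$. Looking at $G/N$, we see that $y_0\in\zen{F}$. Looking at $G/H$,
we see that $y_0$ centralizes $S$, and so maps to $1$ in $\Gamma$. Thus
$y_0\in\zen{G}$, and $n\in\zen{N}=C$. But then $tn^{-1}$ is a $\Gamma$-fixed
element of $S$ outside $C$, which is impossible. So $G$ does not have the
normalizer property.

For (a), take for $F$ a free group $\Phi$ of finite rank. For (b), let $K$
be the kernel of $\Phi\to\Gamma$, let $K^2$ be generated by the squares in
$K$, and take for $F$ the finite $2$-group $\Phi/K^2$. If
$y\in\Phi\setminus K$ and $y^2\in K$, then the quotient map from the free
group $\lara{K,y}$ onto $\ZZ/2\ZZ$ with kernel $K$ lifts to $\ZZ/4\ZZ$. The
lift kills $K^2$ but not $y^2$. So every involution of $F$ lies in $K/K^2$.
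Hence all involutions of the Sylow $2$-subgroup $S\rtimes F$ of $G$ lie in
the abelian group $S\times K/K^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar:25}
R. Aragona, \emph{Class-preserving Coleman automorphisms of finite groups
with semidihedral Sylow $2$-subgroups}, arXiv:2506.08904.

\bibitem{Ar:26}
R. Aragona, \emph{Class-preserving Coleman automorphisms of finite groups
with wreathed Sylow $2$-subgroups}, arXiv:2603.12348.

\bibitem{Bl:66}
N. Blackburn, \emph{Finite groups in which the nonnormal subgroups have
nontrivial intersection}, J. Algebra \textbf{3} (1966), 30--37.

\bibitem{Co:64}
D. B. Coleman, \emph{On the modular group ring of a $p$-group}, Proc. Amer.
Math. Soc. \textbf{15} (1964), 511--514.

\bibitem{Go:74}
D. M. Goldschmidt, \emph{$2$-fusion in finite groups}, Ann. of Math. (2)
\textbf{99} (1974), 70--117.

\bibitem{HL:06}
A. Herman and Y. Li, \emph{Class preserving automorphisms of Blackburn
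groups}, J. Aust. Math. Soc. \textbf{80} (2006), 351--358.

\bibitem{He:01a}
M. Hertweck, \emph{A counterexample to the isomorphism problem for integral
group rings}, Ann. of Math. (2) \textbf{154} (2001), 115--138.

\bibitem{He:01c}
M. Hertweck, \emph{Local analysis of the normalizer problem}, J. Pure Appl.
Algebra \textbf{163} (2001), 259--276.

\bibitem{He:02}
M. Hertweck, \emph{Class-preserving Coleman automorphisms of finite groups},
Monatsh. Math. \textbf{136} (2002), 1--7.

\bibitem{HJ:09}
M. Hertweck and E. Jespers, \emph{Class-preserving automorphisms and the
normalizer property for Blackburn groups}, J. Group Theory \textbf{12}
(2009), 157--169; arXiv:math/0701159.

\bibitem{JM:87}
S. Jackowski and Z. Marciniak, \emph{Group automorphisms inducing the
identity map on cohomology}, J. Pure Appl. Algebra \textbf{44} (1987),
241--250.

\bibitem{JJMR:02}
E. Jespers, S. O. Juriaans, J. M. de Miranda and J. R. Rog\'erio, \emph{On
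the normalizer problem}, J. Algebra \textbf{247} (2002), 24--36.

\bibitem{LPS:99}
Y. Li, M. M. Parmenter and S. K. Sehgal, \emph{On the normalizer property
for integral group rings}, Comm. Algebra \textbf{27} (1999), 4217--4223.

\bibitem{MR:01}
Z. S. Marciniak and K. W. Roggenkamp, \emph{The normalizer of a finite group
in its integral group ring and \v{C}ech cohomology}, Algebra---Representation
Theory (Constan\c{t}a, 2000), Kluwer, Dordrecht, 2001, 159--188.

\bibitem{Ma:99}
M. Mazur, \emph{The normalizer of a group in the unit group of its group
ring}, J. Algebra \textbf{212} (1999), 175--189.

\end{thebibliography}

\end{document}
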